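# Exact Shannon capacities of disjunctive products of odd cycles and other vertex-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Shannon capacity of the disjunctive product $G*H$ is at least the independence number of the strong product $G\boxtimes H$. For every vertex-transitive graph $G$ on $n$ vertices, this determines the independence number of every strong power of $G*\overline G$: the $d$-th power has independence number $\alpha(G)\omega(G)n^{d-1}$. For an odd cycle of length $n\ge5$ the value is $(n-1)n^{d-1}$. Hence $C_n*\overline{C_n}$ is a Cayley graph whose capacity is exactly $n$ and is attained at no finite length. We also determine $\Theta(G*H)$ whenever $G$ and $H$ are vertex-transitive and self-complementary. The capacity of $C_7$ itself remains open.

## 1 Introduction

All graphs are finite, simple and nonempty. Call two vertices *separated* if they are distinct and non-adjacent. In a strong product $G_1\boxtimes\dots\boxtimes G_d$, two tuples are separated exactly when they are separated in some coordinate. We write $G^d$ for the $d$-th strong power, $\alpha$ for the independence number and $\omega$ for the clique number. The *Shannon capacity* is
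$$\Theta(G)=\sup_d\alpha(G^d)^{1/d}=\lim_{d\to\infty}\alpha(G^d)^{1/d}.$$

This parameter goes back to Shannon [11]. Lovász [8] proved that $\Theta(C_5)=\sqrt5$. More generally, he showed that a vertex-transitive self-complementary graph on $n$ vertices has capacity $\sqrt n$, attained at length two. No longer odd cycle has a known capacity. Itty, Rosin, Carstensen and Reichman [7] recently raised the lower bounds for four of them by finding independent sets in fixed powers. Further improvements used powers in the hundreds and thousands [3, 12]. It is natural to ask whether, for graphs with this much symmetry, some finite power must eventually give the exact answer.

We show that symmetry does not guarantee this. The *disjunctive product* $G*H$ has vertex set $V(G)\times V(H)$, with $(g,h)$ adjacent to $(g',h')$ if $gg'\in E(G)$ or $hh'\in E(H)$. It is the complement of $\overline G\boxtimes\overline H$. It contains every edge of $G\boxtimes H$, and its independence number is only $\alpha(G)\alpha(H)$. Long codes nevertheless recover the loss.

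**Theorem 1.** *For all graphs $G,H$ and all $d\ge1$,*
$$\alpha\big((G*H)^d\big)\ \ge\ \alpha(G)\,\alpha(H)\,\alpha(G\boxtimes H)^{d-1},\tag{1}$$
$$\alpha\big((G*H)^{2d+1}\big)\ \ge\ \alpha(G)\,\alpha(H)\,\big(\alpha(G^2)\,\alpha(H^2)\big)^{d}.\tag{2}$$
*Consequently*
$$\Theta(G*H)\ \ge\ \max\Big\{\alpha(G\boxtimes H),\ \sqrt{\alpha(G^2)\,\alpha(H^2)}\Big\}.$$

Each of the two capacity bounds is exact for a large family.

**Theorem 2.** *Let $G$ be a vertex-transitive graph on $n$ vertices, and let $X=G*\overline G$. Then for every $d\ge1$,*
$$\alpha(X^d)=\alpha(G)\,\omega(G)\,n^{d-1}.$$
*Hence $\Theta(X)=n$, and this value is attained at a finite length if and only if $\alpha(G)\omega(G)=n$. In particular, it is never attained when $G$ is an odd cycle of length at least $5$.*

**Theorem 3.** *If $G$ and $H$ are vertex-transitive self-complementary graphs on $m$ and $n$ vertices, then $\Theta(G*H)=\sqrt{mn}$.*

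The proofs are in Section 3. Table 1 lists examples, where $P_q$ denotes the Paley graph on $q$ vertices.

**Table 1.** Some capacities determined by Theorems 2 and 3.

| Graph $X$ | Vertices | $\alpha(X)$ | $\alpha(X^d)$ | $\Theta(X)$ |
|---|---|---|---|---|
| $\overline{C_5\boxtimes C_5}$ | $25$ | $4$ | $4\cdot5^{d-1}$ | $5$ |
| $C_7*\overline{C_7}$ | $49$ | $6$ | $6\cdot7^{d-1}$ | $7$ |
| $C_n*\overline{C_n}$, $n\ge5$ odd | $n^2$ | $n-1$ | $(n-1)n^{d-1}$ | $n$ |
| $C_5*P_{13}$ | $65$ | $6$ | not determined | $\sqrt{65}$ |

**Statement on scope.** These results fall short of the central problem: they neither determine $\Theta(C_n)$ for an odd $n\ge7$ nor improve its known bounds. Appendix A proves that no finite-state construction, such as the one used here, can meet the Lovász bound for those cycles. No computation is needed to verify any proof below.

## 2 Finding independent sets in all strong powers at once

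Graphs whose capacity is not attained have been known for a long time. One is $C_5$ with an isolated vertex added, whose capacity $1+\sqrt5$ has no integral positive power; see Guo and Watanabe [6]. Alon and Lubetzky [1] showed that the sequence $\alpha(G^d)^{1/d}$ can jump repeatedly. Chen, Chen, Liang, Mao and Zuoning [4] recently showed that every additive submonoid of $\mathbb N$ is the set of attaining lengths of some connected graph of integer capacity. This includes graphs with no positive attaining length. We know of no earlier vertex-transitive example.

The closest work on other graph products is by Sason [10], who studies the capacity of the lexicographic product $G\circ H$. The three products satisfy
$$E(G\boxtimes H)\subseteq E(G\circ H)\subseteq E(G*H),$$
so lower bounds are hardest to obtain for the disjunctive product.

### 2.1 Our approach

Two words of a code in $G\boxtimes H$ are separated in one factor, but they may be adjacent in the other. They then become adjacent in $G*H$.

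We therefore send the two halves of a codeword in different positions, each shared with half of another codeword. Every codeword that changes selects a position in which it is separated. If the sharing pattern has no cycle, then at some selected position the other half is either unchanged or separated too.

Several ingredients are classical.

- Gargano, Körner and Vaccaro [5] linked consecutive blocks into a chain to obtain codes that are good for several graphs at once. Their construction suggested ours.
- The diagonal independent set in $G\boxtimes\overline G$ appears in [8] and, for the pentagon, in [11].
- The upper bound in Section 3.3 is the fractional packing argument of Shannon [11] and Rosenfeld [9].

## 3 Constructions

We use the following restatement of the definition of $G*H$.

> $(\dagger)$ The vertices $(g,h)$ and $(g',h')$ are separated in $G*H$ if and only if they are equal or separated in each coordinate, and separated in at least one.

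By $(\dagger)$, both projections of an independent set in $G*H$ are independent, and a product of independent sets is independent. Thus
$$\alpha(G*H)=\alpha(G)\,\alpha(H).\tag{3}$$

### 3.1 Codes on a forest

**Lemma 4.** *Let $T$ be a finite forest without isolated nodes. For each node $v$ and each edge $e$ at $v$, let $G_{v,e}$ be a graph. For each edge $e=uv$, put $X_e=G_{u,e}*G_{v,e}$. Then*
$$\alpha\Big(\boxtimes_{e\in E(T)}X_e\Big)\ \ge\ \prod_{v\in V(T)}\alpha\Big(\boxtimes_{e\ni v}G_{v,e}\Big).$$

*Proof.* For each node $v$, choose a maximum independent set $I_v$ in $\boxtimes_{e\ni v}G_{v,e}$. Write its elements as $x_v=(x_{v,e})_{e\ni v}$. To each $x\in\prod_vI_v$ assign the word $w(x)$ whose letter at $e=uv$ is $(x_{u,e},x_{v,e})$. It suffices to show that $w(x)$ and $w(y)$ are separated whenever $x\ne y$.

Let $D=\{v:x_v\ne y_v\}$, which is nonempty. For each $v\in D$, the independence of $I_v$ gives an edge $e(v)$ at $v$ such that $x_{v,e(v)}$ and $y_{v,e(v)}$ are separated.

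Suppose first that some $e(v)$ has its other end outside $D$. The two letters at $e(v)$ are then separated in one coordinate and equal in the other. They are separated by $(\dagger)$.

Otherwise every $e(v)$ lies in the induced forest $T[D]$, which has at most $|D|-1$ edges. Hence $e(u)=e(v)$ for two distinct nodes $u,v\in D$, and these must be the two ends of that edge. The letters there are separated in both coordinates, so $(\dagger)$ applies again. $\square$

### 3.2 Proof of Theorem 1

For (1), let $T$ be the path with nodes $0,1,\dots,d$. On the edge $\{j-1,j\}$, assign $G$ to node $j-1$ and $H$ to node $j$. Every $X_e$ is then $G*H$. In Lemma 4 the end nodes contribute $\alpha(G)$ and $\alpha(H)$, and each of the $d-1$ inner nodes contributes $\alpha(G\boxtimes H)$.

For (2), take the path with nodes $0,1,\dots,2d+1$. On every edge, assign $G$ to the even end and $H$ to the odd end. The end nodes again contribute $\alpha(G)$ and $\alpha(H)$. The $d$ even inner nodes contribute $\alpha(G^2)$ each, and the $d$ odd inner nodes contribute $\alpha(H^2)$ each.

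Taking roots and letting $d\to\infty$ gives the bound on $\Theta(G*H)$. $\square$

### 3.3 Vertex-transitive graphs: proof of Theorem 2

*Lower bound.* Two distinct vertices are separated in $G$ or in $\overline G$. The diagonal $\{(v,v):v\in V(G)\}$ is therefore independent in $G\boxtimes\overline G$. Since $\alpha(\overline G)=\omega(G)$, inequality (1) gives
$$\alpha(X^d)\ge\alpha(G)\,\omega(G)\,n^{d-1}.$$

*Upper bound.* For an automorphism $\sigma$ of $G$, let
$$Q_\sigma=\{(v,\sigma v):v\in V(G)\}.$$
If $v\neq w$, then either $v,w$ are adjacent in $G$, or $\sigma v,\sigma w$ are adjacent in $\overline G$. Thus $Q_\sigma$ is a clique of $X$. When $\sigma$ is chosen uniformly at random, transitivity shows that each vertex of $X$ lies in $Q_\sigma$ with probability $1/n$.

Let $d\ge2$ and let $S$ be independent in $X^d$. By averaging, there is a $\sigma$ for which at least $|S|/n$ words of $S$ have their last letter in $Q_\sigma$. No two of these words are separated in the last position, so they are pairwise separated in the first $d-1$ positions. Therefore
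$$\alpha(X^d)\le n\,\alpha(X^{d-1}).$$
By (3), $\alpha(X)=\alpha(G)\omega(G)$, and induction gives the matching upper bound.

We conclude that
$$\alpha(X^d)^{1/d}=n\left(\frac{\alpha(G)\omega(G)}{n}\right)^{1/d}.$$
This tends to $n$, and it equals $n$ exactly when $\alpha(G)\omega(G)=n$. For odd $n\ge5$ we have $\alpha(C_n)\omega(C_n)=\frac{n-1}{2}\cdot2=n-1$. $\square$

### 3.4 Odd cycles

Let $n\ge5$ be odd and identify the vertices of $C_n$ with $\mathbb Z_n$. Then $C_n*\overline{C_n}$ is the Cayley graph on $\mathbb Z_n^2$ with connection set
$$\{(a,b):a=\pm1\ \text{ or }\ b\notin\{0,\pm1\}\}.$$
The maximum independent set constructed above in its $d$-th power consists of the words
$$\big((x_0,x_1),(x_1,x_2),\dots,(x_{d-1},x_d)\big),$$
where $x_0\in\{0,2,\dots,n-3\}$, $x_d\in\{0,1\}$, and $x_1,\dots,x_{d-1}\in\mathbb Z_n$ are arbitrary.

The optimal rates $n(1-1/n)^{1/d}$ increase strictly with $d$. Each additional power thus improves the lower bound, and none reaches the capacity. For $n=5$ the graph is isomorphic to the complement of $C_5\boxtimes C_5$.

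### 3.5 Self-complementary graphs: proof of Theorem 3

Since $G\cong\overline G$, the diagonal gives $\alpha(G^2)\ge m$. Likewise $\alpha(H^2)\ge n$. For $X=G*H$, Theorem 1 now gives $\Theta(X)\ge\sqrt{mn}$.

For the converse we use two theorems of Lovász [8]. Every graph satisfies $\Theta(Y)\le\vartheta(Y)$, and every vertex-transitive graph satisfies $\vartheta(Y)\vartheta(\overline Y)=|V(Y)|$. As $X$ is vertex-transitive,
$$\Theta(X)\,\Theta(\overline X)\le mn.$$
Moreover $\overline X=\overline G\boxtimes\overline H\cong G\boxtimes H$, so
$$\Theta(\overline X)\ge\sqrt{\alpha(G^2)\alpha(H^2)}\ge\sqrt{mn}.$$
It follows that $\Theta(X)\le\sqrt{mn}$. $\square$

For distinct primes $p,q\equiv1\pmod4$, this shows that $P_p*P_q$, a circulant graph of order $pq$, has capacity $\sqrt{pq}$.

### 3.6 Large gaps

The next corollary combines Theorem 2 with Ramsey graphs. Alon and Orlitsky [2] used such graphs to separate $\alpha$ from $\Theta$.

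**Corollary 5.** *For every sufficiently large prime $p$, there is a Cayley graph $X$ on $\mathbb Z_p^2$ with $\alpha(X)=O(\log^6p)$ and $\alpha(X^d)=\alpha(X)\,p^{d-1}$ for all $d\ge1$. Its capacity is $p$ and is attained at no finite length.*

*Proof.* Put $t=\lceil2\log_2p\rceil+1$. Call a subset of $\mathbb Z_p$ a *Sidon set* if the differences of its ordered pairs of distinct elements are all distinct.

Every set of $t^3$ elements contains a Sidon set of size $t$. Indeed, a Sidon set $A$ of size $s<t$ can be extended by any $x$ that avoids the equations $x=a+b-c$ and $2x=a+b$ with $a,b,c\in A$. These exclude at most $s^3+s^2<t^3$ values.

Form a Cayley graph $G$ on $\mathbb Z_p$ by including each pair $\{\pm\delta\}$, $\delta\ne0$, in the connection set independently with probability $1/2$. A Sidon set of size $t$ is a clique or an independent set with probability $2^{1-\binom t2}$. Since
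$$\binom pt\,2^{1-\binom t2}\le\frac2{t!}<1,$$
some choice of $G$ has no such Sidon set. For this choice, $\alpha(G)<t^3$ and $\omega(G)<t^3$. Apply Theorem 2 to $X=G*\overline G$, noting that $t^6<p$ for large $p$. $\square$

## References

1. N. Alon and E. Lubetzky. The Shannon capacity of a graph and the independence numbers of its powers. *IEEE Trans. Inform. Theory* 52 (2006), 2172–2176.
2. N. Alon and A. Orlitsky. Repeated communication and Ramsey graphs. *IEEE Trans. Inform. Theory* 41 (1995), 1276–1289.
3. P. Buys, S. Polak and J. Zuiddam. Lean-verified lower bounds for the Shannon capacity of odd cycles. arXiv:2607.29681, 2026.
4. S. Chen, S. Chen, Z. Liang, S. Mao and J. Zuoning. Shannon capacity of finite graphs: from finite codes to product laws. arXiv:2612.24294, 2026.
5. L. Gargano, J. Körner and U. Vaccaro. Capacities: from information theory to extremal set theory. *J. Combin. Theory Ser. A* 68 (1994), 296–316.
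6. F. Guo and Y. Watanabe. On graphs in which the Shannon capacity is unachievable by finite product. *IEEE Trans. Inform. Theory* 36 (1990), 622–623.
7. N. Itty, C. D. Rosin, C. Carstensen and D. Reichman. Improved lower bounds for the Shannon capacity of odd cycles. arXiv:2607.21517, 2026.
8. L. Lovász. On the Shannon capacity of a graph. *IEEE Trans. Inform. Theory* 25 (1979), 1–7.
9. M. Rosenfeld. On a problem of C. E. Shannon in graph theory. *Proc. Amer. Math. Soc.* 18 (1967), 315–319.
10. I. Sason. Shannon capacity and related graph invariants for lexicographic products. arXiv:2608.06573, 2026.
11. C. E. Shannon. The zero error capacity of a noisy channel. *IRE Trans. Inform. Theory* 2 (1956), 8–19.
12. R. Tandon. Strengthening recursive constructions for zero-error Shannon capacity. arXiv:2608.30273, 2026.

## Appendix A. A limit of finite-state constructions

The codes of Section 3.2 are the words of a given length in a regular language. So are the powers of any one finite code. The *growth rate* of a language is $\limsup_d a_d^{1/d}$, where $a_d$ counts its words of length $d$.

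**Proposition 6.** *For odd $n\ge7$, no regular language has growth rate $\vartheta(C_n)$.*

*Proof.* Take a deterministic automaton for the language and delete the states that lie on no accepting path. The growth rate $\rho$ is the spectral radius of the resulting nonnegative integer transition matrix. By the Perron–Frobenius theorem, $\rho$ is an eigenvalue. Its algebraic conjugates are then eigenvalues too, so they have modulus at most $\rho$.

By [8],
$$\vartheta(C_n)=\frac{n\cos(\pi/n)}{1+\cos(\pi/n)}<\frac n2 .$$
Since $\gcd(n-2,2n)=1$, there is a Galois automorphism sending $e^{i\pi/n}$ to $e^{i\pi(n-2)/n}$. It sends $\cos(\pi/n)$ to $-c$, where $c=\cos(2\pi/n)$, and $c>1/2$ because $n\ge7$. Hence $\vartheta(C_n)$ has a conjugate of modulus $nc/(1-c)>n>\vartheta(C_n)$, and so it cannot equal $\rho$. $\square$
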